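# Policy Gradient Algorithms for Robust MDPs: Short Proofs and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Li, Kuhn and Sutter asserts that an actor-critic method solves robust Markov decision processes (MDPs) with non-rectangular uncertainty sets to accuracy $\varepsilon$ in $\mathcal O(1/\varepsilon^4)$ iterations. We cannot prove this statement at full strength because it is false: we give a five-state counterexample that meets all of its hypotheses. We prove instead, by a short elementary argument, a corrected theorem for every compact uncertainty set. It has the original rate, a smaller constant, and one additional term that measures a duality gap. This term vanishes for convex $s$-rectangular sets. The argument also establishes subgradient dominance for $s$-rectangular robust MDPs, which was recently listed as an open problem. Finally, we give a short proof of the full Frank-Wolfe guarantee of Li, Kuhn and Sutter for robust policy evaluation.

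## 1. Introduction

A robust MDP asks for a policy whose discounted cost is small under every transition kernel in a given uncertainty set. Dynamic programming applies when this set is rectangular. Without rectangularity, even evaluating a fixed policy is NP-hard [11]. It is therefore natural to delegate evaluation to an oracle, the *critic*, and to improve the policy by projected gradient steps. Wang, Ho and Petrik [10] and Li, Kuhn and Sutter [7, Theorem 4.5] state that this scheme converges to a global optimum without any rectangularity assumption.

Kitamura, Ghosh, Ayoub, Chu and Szepesvári [6] have since shown that the subgradient dominance property behind these statements can fail, and that approximate policy optimization is NP-hard for finite uncertainty sets. Their counterexample uses a two-point uncertainty set and starts from a deterministic policy, whereas [7] works with convex sets and starts from the uniform policy. They also restore convergence when every policy has a unique worst-case kernel or a robust action-value function. They leave the $s$-rectangular case open [6, Table 1].

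The convergence proofs in [6, 7, 10] follow a common route. They show that the worst-case cost is weakly convex, describe its subdifferential by Danskin's theorem, and bound the gradient of its Moreau envelope along the iterates. They then transfer a dominance inequality to the envelope. Our proof compares function values directly and needs none of these steps.

We obtain the following results.

1. We bound the suboptimality of the actor-critic method by $\mathcal O(K^{-1/4}+\sqrt\Gamma)$ after $K$ iterations, where $\Gamma$ is a duality gap of the uncertainty set (Theorem 4.4). When $\Gamma=0$, this yields Theorem 4.5 and Corollary 4.6 of [7] with smaller constants.
2. We show that $\Gamma=0$ for convex $s$-rectangular sets and, for known costs, under either sufficient condition of [6]. We deduce subgradient dominance for all compact $s$-rectangular sets (Corollary 4.7).
3. We show that the additional term cannot be dropped, even for a line segment of kernels with irreducible chains, the prescribed initial policy and stepsize, and an exact critic (Theorem 5.1).
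4. We shorten the proof of the Frank-Wolfe guarantee in [7, Section 3.2], which does hold for non-rectangular sets (Theorem 3.1).

Several ingredients are borrowed. The performance difference identity and the conservative policy update are due to Kakade and Langford [5], and the smoothness estimate appears in [1]. Using the Moreau envelope as a potential is due to Davis and Drusvyatskiy [2]; see [4] for a version with a maximization oracle. Fatkhullin, He and Hu [3] obtain global rates by testing the envelope at a nearby point of lower cost, which they construct from hidden convexity. The statewise saddle point argument is Shapley's [8]; see also [11]. Our contribution is to construct the test point by exchanging a minimum and a maximum over a shrunken copy of the policy space.

**Notation.** The probability simplex over a finite set $\mathcal X$ is $\Delta(\mathcal X)$. We write $\|\cdot\|$ for the Euclidean (Frobenius) norm and $\|B\|_\infty$ for the largest absolute row sum of a matrix $B$. Inequalities between vectors hold componentwise.

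## 2. Robust MDPs and Uncertainty Sets

Fix a set $\mathcal S$ of $S$ states, a set $\mathcal A$ of $A$ actions, costs $c(s,a)\in[0,1]$, a discount factor $\gamma\in(0,1)$ and an initial distribution $\rho$. The setting of [7] is the case where $\rho$ is a point mass. For a policy $\pi\in\Pi=\Delta(\mathcal A)^S$ and a kernel $P\in\Delta(\mathcal S)^{S\times A}$, set

$$P_\pi(s,s')=\sum_a\pi(a|s)P(s'|s,a),\qquad c_\pi(s)=\sum_a\pi(a|s)c(s,a),\qquad T_\pi^Pv=c_\pi+\gamma P_\pi v.$$

The value function, action-value function and discounted state visitation distribution are

$$V_\pi^P=(I-\gamma P_\pi)^{-1}c_\pi,\qquad Q_\pi^P(s,a)=c(s,a)+\gamma\langle P(\cdot|s,a),V_\pi^P\rangle,\qquad d_\pi^P=(1-\gamma)(I-\gamma P_\pi^\top)^{-1}\rho.$$

All three are continuous in $(\pi,P)$. The first two take values in $[0,1/(1-\gamma)]$, and $d_\pi^P\in\Delta(\mathcal S)$. We abbreviate $V_\pi^P(\rho)=\langle\rho,V_\pi^P\rangle$.

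Given a non-empty compact set $\mathcal P$ of kernels, define

$$\Phi(\pi)=\max_{P\in\mathcal P}V_\pi^P(\rho),\qquad \Phi^\star=\min_{\pi\in\Pi}\Phi(\pi)=\Phi(\pi^\star).$$

A kernel attaining the maximum is called *worst-case* for $\pi$. The set $\mathcal P$ is *$s$-rectangular* if it is a Cartesian product over states of subsets of $\Delta(\mathcal S)^A$, so that the blocks $P(\cdot|s,\cdot)$ can be chosen independently.

One lemma supplies all the perturbation estimates that we need.

**Lemma 2.1 (Performance difference).** *Let $\pi,\pi'$ be policies and $P,P'$ kernels. For every $v\in\mathbb R^S$,*

$$V_\pi^P(\rho)-\langle\rho,v\rangle=\frac{\langle d_\pi^P,\,T_\pi^Pv-v\rangle}{1-\gamma}.\tag{2.1}$$

*Moreover, with $r=T_{\pi'}^{P'}V_\pi^P-V_\pi^P$,*

$$V_{\pi'}^{P'}(\rho)-V_\pi^P(\rho)\ \ge\ \frac{\langle d_\pi^P,r\rangle}{1-\gamma}-\frac{\gamma}{(1-\gamma)^2}\,\|P'_{\pi'}-P_\pi\|_\infty\,\|r\|_\infty.\tag{2.2}$$

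*Proof.* Multiplying $(I-\gamma P_\pi)(V_\pi^P-v)=T_\pi^Pv-v$ by $\rho^\top(I-\gamma P_\pi)^{-1}$ gives (2.1). Next, $d=d_\pi^P$ and $d'=d_{\pi'}^{P'}$ satisfy

$$d'-d=\gamma P_\pi^\top(d'-d)+\gamma(P'_{\pi'}-P_\pi)^\top d',$$

so $(1-\gamma)\|d'-d\|_1\le\gamma\|P'_{\pi'}-P_\pi\|_\infty$. By (2.1), the left side of (2.2) equals $\langle d',r\rangle/(1-\gamma)$. Hölder's inequality completes the proof. ∎

Identity (2.1) is algebraic and remains valid near the sets of policies and kernels. Differentiating it with $v$ held fixed at $V_\pi^P$ gives the usual gradient formulas

$$\frac{\partial V_\pi^P(\rho)}{\partial\pi(a|s)}=\frac{d_\pi^P(s)\,Q_\pi^P(s,a)}{1-\gamma},\qquad \langle\nabla_PV_\pi^P(\rho),P'-P\rangle=\frac{\langle d_\pi^P,\,T_\pi^{P'}V_\pi^P-V_\pi^P\rangle}{1-\gamma}.\tag{2.3}$$

## 3. Robust Policy Evaluation

In this section $\pi$ is fixed and $\mathcal P$ is convex. We write $J(P)=V_\pi^P(\rho)$ and let $\mathcal P_{\mathsf s}$ be the smallest $s$-rectangular set containing $\mathcal P$. The later sections do not depend on this one.

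**Algorithm 1 (Frank-Wolfe [7]).** Given $P^{(0)}\in\mathcal P$ and $\epsilon>0$, repeat for $m=0,1,\dots$

1. Find $\widetilde P\in\mathcal P$ that maximizes $G_m=\langle\nabla J(P^{(m)}),\widetilde P-P^{(m)}\rangle$ to within $\epsilon$.
2. If $G_m\le\epsilon$, return $\widehat P=P^{(m)}$.
3. Set $P^{(m+1)}=(1-\alpha_m)P^{(m)}+\alpha_m\widetilde P$, where $\alpha_m=\min\{1,\,G_m(1-\gamma)^3/(4\gamma^2)\}$.

The stopping rule is the one analyzed in [7]. We have capped the stepsize at $1$ to keep the iterates feasible. Since $G_m\le\gamma/(1-\gamma)^2$, the cap has no effect when $\gamma\ge1/5$.

**Assumption 1 (Irreducibility).** The matrix $P_\pi$ is irreducible for every $P\in\mathcal P_{\mathsf s}$.

Following [7], define the mismatch coefficient and the degree of non-rectangularity by

$$\delta_d=\max_{P,P'\in\mathcal P_{\mathsf s}}\max_s\frac{d_\pi^{P'}(s)}{d_\pi^P(s)},\qquad \delta_{\mathcal P}=\max_{P\in\mathcal P}\Big(\max_{P'\in\mathcal P_{\mathsf s}}\langle\nabla J(P),P'\rangle-\max_{P'\in\mathcal P}\langle\nabla J(P),P'\rangle\Big).$$

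Both are finite by Assumption 1 and compactness.

**Theorem 3.1 (Frank-Wolfe guarantee [7]).** *Under Assumption 1, Algorithm 1 stops after at most*

$$\max\Big\{\frac{2}{\epsilon(1-\gamma)},\ \frac{8\gamma^2}{\epsilon^2(1-\gamma)^4}\Big\}$$

*updates, and $\Phi(\pi)-J(\widehat P)\le\delta_d(2\epsilon+\delta_{\mathcal P})$.*

*Proof.* Apply (2.2) to two consecutive iterates. The two norms there are at most $2\alpha_m$ and $\alpha_m\gamma/(1-\gamma)$, respectively. Hence every update satisfies

$$J(P^{(m+1)})-J(P^{(m)})\ge\alpha_mG_m-\frac{2\gamma^2\alpha_m^2}{(1-\gamma)^3}\ge\frac{\alpha_mG_m}{2}\ge\min\Big\{\frac\epsilon2,\ \frac{\epsilon^2(1-\gamma)^3}{8\gamma^2}\Big\}.$$

As $0\le J\le1/(1-\gamma)$, the bound on the number of updates follows.

Now let $v=V_\pi^{\widehat P}$. By rectangularity, some $P^+\in\mathcal P_{\mathsf s}$ maximizes all components of $T_\pi^Pv$ over $P\in\mathcal P_{\mathsf s}$ simultaneously. Then $b=T_\pi^{P^+}v-v\ge0$. For every $P\in\mathcal P$, (2.1) and (2.3) give

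$$J(P)-J(\widehat P)\le\frac{\langle d_\pi^P,b\rangle}{1-\gamma}\le\delta_d\frac{\langle d_\pi^{\widehat P},b\rangle}{1-\gamma}=\delta_d\langle\nabla J(\widehat P),P^+-\widehat P\rangle\le\delta_d(\delta_{\mathcal P}+2\epsilon).$$

The last step holds because $\max_{P'\in\mathcal P}\langle\nabla J(\widehat P),P'-\widehat P\rangle\le2\epsilon$ at termination. ∎

This proof keeps the strategy of [5, 7]. The saving comes from Lemma 2.1, which replaces three separate recursions over time.

## 4. Robust Policy Improvement

We now minimize $\Phi$. The uncertainty set is only assumed to be compact.

### 4.1. Actor-Critic Algorithm

**Algorithm 2 (Actor-critic [7]).** Given $K\in\mathbb N$, $\eta>0$ and $\epsilon\ge0$, let $\pi^{(0)}$ be the uniform policy, and repeat for $k=0,\dots,K-1$:

1. *Critic:* find $P^{(k)}\in\mathcal P$ with $V_{\pi^{(k)}}^{P^{(k)}}(\rho)\ge\Phi(\pi^{(k)})-\epsilon$.
2. *Actor:* set $\pi^{(k+1)}=\mathrm{Proj}_\Pi\big(\pi^{(k)}-\eta\nabla_\pi V_{\pi^{(k)}}^{P^{(k)}}(\rho)\big)$.

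The actor step is printed with a plus sign in [7]. We read this as a misprint, since ascent already fails for one state and two actions with different costs.

**Assumption 2 (Coverage).** We have $d_\pi^P(s)>0$ for all $s\in\mathcal S$, $\pi\in\Pi$ and $P\in\mathcal P$.

This holds if every $P_\pi$ is irreducible, as in [7], or if $\rho$ has full support, as in [6]. We use the constants of [7], namely

$$C=\max_{\pi,\pi'\in\Pi,\ P\in\mathcal P,\ s\in\mathcal S}\frac{d_\pi^P(s)}{d_{\pi'}^P(s)},\qquad L=\frac{\sqrt A}{(1-\gamma)^2},\qquad \ell=\frac{2\gamma A}{(1-\gamma)^3},\qquad D=C\sqrt{2S}+\frac{L}{2\ell}.$$

Assumption 2 and compactness give $1\le C<\infty$. Denote the average suboptimality of the iterates by

$$R_K=\frac1K\sum_{k=0}^{K-1}\big(\Phi(\pi^{(k)})-\Phi^\star\big).$$

Theorem 4.5 of [7] claims that, whenever all chains are irreducible,

$$R_K\le D\sqrt{\ell L}\,\Big(\frac{72S}{K}\Big)^{1/4}\qquad\text{for}\quad\eta=\frac{\sqrt{2S/K}}{L},\quad\epsilon=\frac{L\sqrt{2S/K}}{2}.\tag{4.1}$$

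The corrected bound involves one more quantity.

**Definition 4.1 (Local duality gap).** For $\pi\in\Pi$ and $\theta\in(0,1]$, let $\Pi_\theta(\pi)=(1-\theta)\pi+\theta\Pi$. The local duality gap of $\mathcal P$ is

$$\Gamma=\sup_{\pi\in\Pi,\ \theta\in(0,1]}\Big(\min_{u\in\Pi_\theta(\pi)}\max_{P\in\mathcal P}V_u^P(\rho)-\max_{P\in\mathcal P}\min_{u\in\Pi_\theta(\pi)}V_u^P(\rho)\Big)\ \ge0.$$

The proof rests on two lemmas. The first describes a single iteration.

**Lemma 4.2 (One gradient step).** *Let $\pi\in\Pi$ and $P\in\mathcal P$ satisfy $V_\pi^P(\rho)\ge\Phi(\pi)-\epsilon$. Set $g=\nabla_\pi V_\pi^P(\rho)$, $\pi'=\mathrm{Proj}_\Pi(\pi-\eta g)$ and $\sigma=\epsilon+\eta L^2/2$. Then $\|g\|\le L$, and every $u\in\Pi$ satisfies*

$$\Phi(u)\ge\Phi(\pi)-\epsilon+\langle g,u-\pi\rangle-\tfrac\ell2\|u-\pi\|^2,\tag{4.2}$$

$$\|\pi'-u\|^2\le\|\pi-u\|^2-2\eta\Big(\Phi(\pi)-\Phi(u)-\tfrac\ell2\|\pi-u\|^2-\sigma\Big).\tag{4.3}$$

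*Proof.* By (2.3), $\|g\|^2\le A\sum_sd_\pi^P(s)^2/(1-\gamma)^4\le L^2$. Apply (2.2) to the pairs $(\pi,P)$ and $(u,P)$, for which

$$r(s)=\sum_a\big(u(a|s)-\pi(a|s)\big)Q_\pi^P(s,a).$$

The first term on the right of (2.2) equals $\langle g,u-\pi\rangle$. Both $\|P_u-P_\pi\|_\infty$ and $(1-\gamma)\|r\|_\infty$ are at most $\max_s\|u(\cdot|s)-\pi(\cdot|s)\|_1\le\sqrt A\,\|u-\pi\|$. Since $\Phi(u)\ge V_u^P(\rho)$, this proves (4.2).

Projections are non-expansive, so $\|\pi'-u\|^2\le\|\pi-u\|^2+2\eta\langle g,u-\pi\rangle+\eta^2L^2$. Bounding the inner product by (4.2) gives (4.3). ∎

The second lemma shows that, up to the error $\Gamma$, every suboptimal policy has a better policy nearby.

**Lemma 4.3 (Conservative improvement).** *Under Assumption 2, for all $\pi\in\Pi$ and $\theta\in(0,1]$ there is $u\in\Pi_\theta(\pi)$ with*

$$\Phi(u)\le\Phi(\pi)-\frac\theta C\big(\Phi(\pi)-\Phi^\star\big)+\Gamma\qquad\text{and}\qquad\|u-\pi\|^2\le2S\theta^2.$$

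*Proof.* Fix $P\in\mathcal P$ and let $v=V_\pi^P$. Let $\pi^+$ select an action minimizing $Q_\pi^P(s,\cdot)$ in each state, and set $b=v-T_{\pi^+}^Pv$. Then $b\ge0$ and $b\ge v-T_{\pi^\star}^Pv$. The policy $w=(1-\theta)\pi+\theta\pi^+\in\Pi_\theta(\pi)$ satisfies $v-T_w^Pv=\theta b$. Two applications of (2.1) give

$$V_\pi^P(\rho)-V_w^P(\rho)=\theta\,\frac{\langle d_w^P,b\rangle}{1-\gamma}\ge\frac\theta C\,\frac{\langle d_{\pi^\star}^P,b\rangle}{1-\gamma}\ge\frac\theta C\big(V_\pi^P(\rho)-V_{\pi^\star}^P(\rho)\big).$$

As $\theta/C\le1$, it follows that $V_w^P(\rho)\le(1-\theta/C)\Phi(\pi)+(\theta/C)\Phi^\star$. Since $P$ was arbitrary, this bounds the max-min in Definition 4.1, and the min-max is larger by at most $\Gamma$. The distance bound holds throughout $\Pi_\theta(\pi)$ because a probability simplex has diameter at most $\sqrt2$. ∎

**Theorem 4.4 (Convergence of Algorithm 2).** *Under Assumption 2, for all $K\in\mathbb N$, $\eta>0$ and $\epsilon\ge0$,*

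$$R_K\le D\sqrt{4\ell E},\qquad\text{where}\quad E=\frac{S}{2\eta K}+\frac{\eta L^2}{2}+\epsilon+\Gamma.$$

*Proof.* Consider the potential $M(\pi)=\min_{u\in\Pi}\{\Phi(u)+\frac\ell2\|\pi-u\|^2\}$, and let $u$ attain this minimum for $\pi=\pi^{(k)}$. By (4.3),

$$M(\pi^{(k+1)})\le\Phi(u)+\tfrac\ell2\|\pi^{(k+1)}-u\|^2\le M(\pi^{(k)})-\eta\ell\big(\Phi(\pi^{(k)})-M(\pi^{(k)})-\sigma\big).$$

Inserting the policy from Lemma 4.3 into the definition of $M(\pi^{(k)})$ gives, for every $\theta\in(0,1]$,

$$\Phi(\pi^{(k)})-M(\pi^{(k)})\ge\frac\theta C\big(\Phi(\pi^{(k)})-\Phi^\star\big)-\Gamma-\ell S\theta^2.$$

Combine these two inequalities and sum over $k$ to obtain

$$\eta\ell K\Big(\frac\theta CR_K-\Gamma-\ell S\theta^2-\sigma\Big)\le M(\pi^{(0)})-M(\pi^{(K)})\le\frac\ell2\|\pi^{(0)}-\pi^\star\|^2\le\frac{\ell S}{2}.$$

Here we used $M\ge\Phi^\star$ and the fact that every point of a probability simplex lies within distance $1$ of its center. Thus $R_K\le C(E/\theta+\ell S\theta)$.

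If $E\le\ell S$, the choice $\theta=\sqrt{E/(\ell S)}$ gives $R_K\le2C\sqrt{\ell SE}$. Otherwise, trivially, $R_K\le1/(1-\gamma)\le L\le L\sqrt{E/\ell}$. Both bounds are at most $D\sqrt{4\ell E}$. ∎

**Corollary 4.5 (Corrected form of [7, Theorem 4.5 and Corollary 4.6]).** *Let Assumption 2 hold. If $\eta$ and $\epsilon$ are as in (4.1), then*

$$R_K\le D\sqrt{\ell L}\,\Big(\frac{50S}{K}\Big)^{1/4}+D\sqrt{4\ell\Gamma}.$$

*For the same $\eta$ and an arbitrary $\epsilon\ge0$,*

$$R_K\le D\sqrt{\ell L}\,\Big(\frac{18S}{K}\Big)^{1/4}+D\sqrt{4\ell(\epsilon+\Gamma)}.$$

*Proof.* For this stepsize, $4E=3L\sqrt{2S/K}+4\epsilon+4\Gamma$. The tolerance in (4.1) satisfies $4\epsilon=2L\sqrt{2S/K}$. Now apply Theorem 4.4 and $\sqrt{x+y}\le\sqrt x+\sqrt y$. ∎

When $\Gamma=0$, these are the bounds claimed in [7], with $50$ and $18$ in place of $72$ and $32$.

### 4.2. Rectangular and Nearly Rectangular Uncertainty Sets

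We use the minimax theorem in the following form: a function that is affine in each of two arguments has a saddle point on any product of two non-empty compact convex subsets of Euclidean spaces [9].

**Proposition 4.6 (Bounds on the duality gap).**

*(i) If $\mathcal P$ is convex and $s$-rectangular, then $\Gamma=0$.*

*(ii) Let $\mathcal P'\supseteq\mathcal P$ be a compact convex $s$-rectangular set of kernels. If every $P'\in\mathcal P'$ admits $P\in\mathcal P$ with $\max_{s,a}\|P'(\cdot|s,a)-P(\cdot|s,a)\|_1\le h$, then $\Gamma\le\gamma h/(1-\gamma)^2$.*

*Proof.* The set $U=\Pi_\theta(\pi)$ is a product over states of compact convex sets. For (i), the map

$$v\mapsto\Big(\min_{u\in U}\max_{P\in\mathcal P}(T_u^Pv)(s)\Big)_{s\in\mathcal S}$$

is a $\gamma$-contraction in the maximum norm. Let $v$ be its fixed point. The number $(T_u^Pv)(s)$ depends only on the blocks $u(\cdot|s)$ and $P(\cdot|s,\cdot)$ and is affine in each. It therefore has a saddle point with value $v(s)$. Since $U$ and $\mathcal P$ are products, these saddle points assemble into $\bar u\in U$ and $\bar P\in\mathcal P$ with

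$$T_{\bar u}^Pv\le v\le T_u^{\bar P}v\qquad\forall u\in U,\ P\in\mathcal P.$$

By (2.1), $V_{\bar u}^P(\rho)\le\langle\rho,v\rangle\le V_u^{\bar P}(\rho)$ for all such $u$ and $P$. This proves (i).

For (ii), replacing $\mathcal P$ by $\mathcal P'$ cannot lower the min-max. By (2.1), matched kernels satisfy $|V_u^{P'}(\rho)-V_u^P(\rho)|\le\gamma h/(1-\gamma)^2$ for all $u$, so the max-min rises by at most this amount. The claim follows by applying (i) to $\mathcal P'$. ∎

Appendix A shows that a non-convex $s$-rectangular set can be replaced by its convex hull, with $C$ computed over the hull. It also shows that $\Gamma=0$ under the sufficient conditions of [6].

The convergence proof did not use subgradient dominance, but this property follows readily. Let $\mathcal G(\pi)$ be the convex hull of the gradients $\nabla_\pi V_\pi^P(\rho)$ over all worst-case kernels $P$ for $\pi$. This is the subdifferential used in [6, 7].

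**Corollary 4.7 (Subgradient dominance).** *If Assumption 2 holds and $\Gamma=0$, then*

$$\Phi(\pi)-\Phi^\star\le C\max_{w\in\Pi}\langle g,\pi-w\rangle\qquad\forall\pi\in\Pi,\ g\in\mathcal G(\pi).$$

*If $\rho$ has full support, the same inequality holds for every compact $s$-rectangular $\mathcal P$, convex or not, with $1/((1-\gamma)\min_s\rho(s))$ in place of $C$.*

*Proof.* Inequality (4.2) with $\epsilon=0$ is affine in $g$ and thus holds on all of $\mathcal G(\pi)$. Apply it to the policy $u$ of Lemma 4.3 to get

$$\frac\theta C\big(\Phi(\pi)-\Phi^\star\big)\le\Phi(\pi)-\Phi(u)\le\theta\max_{w\in\Pi}\langle g,\pi-w\rangle+\ell S\theta^2.$$

Divide by $\theta$ and let $\theta\downarrow0$. For the second claim, pass to the convex hull of $\mathcal P$. By Lemma A.1, this preserves $\Phi$ and can only enlarge $\mathcal G(\pi)$. Then use Proposition 4.6(i) and the bounds $(1-\gamma)\rho(s)\le d_\pi^P(s)\le1$. ∎

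For known costs, this settles the case left open in [6, Table 1].

## 5. Counterexample: A Convex Non-Rectangular Uncertainty Set

We now show that (4.1) is false in general. Let $\gamma\in(0,1)$ be arbitrary, let $\mathcal S=\{1,\dots,5\}$ and $\mathcal A=\{-1,+1\}$, and start in state $1$. The uncertainty set is the segment $\mathcal P=\{P^\xi:\xi\in[-1,1]\}$ defined by the following table.

| State | Cost of action $a$ | Successors | Probability of the first successor |
|---|---|---|---|
| $1$ | $\gamma^2(1-a)/32$ | $2,\ 3$ | $1/2+\xi(2a-1)/8$ |
| $2$ | $\gamma$ | $4,\ 5$ | $1/2-\xi(2a-1)/8$ |
| $3$ | $0$ | $4,\ 5$ | $1/2+\xi/8$ |
| $4$ | $1$ | $1$ | $1$ |
| $5$ | $0$ | $1$ | $1$ |

The costs lie in $[0,1]$, and $\mathcal P$ is the affine image of a solid compact convex set. The probabilities in the first three rows lie in $[1/8,7/8]$, so the chain is irreducible for every policy and every $\xi$. All hypotheses of [7, Theorem 4.5] are therefore met.

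**Theorem 5.1 (Failure of global convergence).** *Set $\lambda=\gamma^2/(64(1-\gamma^3))$ and $\tau=\min\{1/12,\ \lambda/(4\ell)\}$. If $\eta L\le\tau/2$ and $\epsilon+\eta L^2/2\le\lambda\tau/16$, then every run of Algorithm 2 on this instance satisfies $\Phi(\pi^{(k)})-\Phi^\star\ge\lambda$ for all $k$. In particular, (4.1) fails for all sufficiently large $K$.*

*Proof.* We first compute the objective. Let $x=2\sum_aa\,\pi(a|1)\in[-2,2]$ and $y=\sum_aa\,\pi(a|2)\in[-1,1]$. The chain returns to state $1$ every three steps. During one cycle it visits states $2$ and $4$ with respective probabilities

$$p=\frac12+\frac{\xi(x-1)}8,\qquad q=\frac12+\frac\xi8-\frac{p\,\xi y}4.$$

The expected discounted cost of a cycle is $\gamma^2\big((2-x)/64+p+q\big)$. Dividing by $1-\gamma^3$ and maximizing over $\xi$ gives $\Phi(\pi)=\lambda(66+f(x,y))$, where

$$f(x,y)=\max_{|\xi|\le1}F_\xi(x,y),\qquad F_\xi(x,y)=8\xi(x-y)+2\xi^2y(1-x)-x.$$

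The uniform policy has $x=y=0$. Since $f(0,0)=0$ and $f(1,1)=-1$, we have $\Phi(\pi^{(0)})\ge\Phi^\star+\lambda$.

Next, we show that $f$ grows linearly near the origin. Let $|x|\le1/4$ and $z=|x-y|$. Taking $\xi=0$ and $\xi=\pm1$ yields

$$f\ge-x\qquad\text{and}\qquad f\ge8z+2(y-x)(1-x)+x-2x^2\ge5z+x-|x|/2.$$

If $x\ge0$, use the second bound. If $x<0$, average the two bounds with weights $4/5$ and $1/5$. In both cases,

$$f(x,y)\ge z+|x|/2\ge(|x|+|y|)/4.\tag{5.1}$$

Finally, we show that the iterates stay in this region. In states $3$, $4$ and $5$ the two actions are indistinguishable, so by (2.3) every iterate remains uniform there. If $\pi^{(k)}$ has coordinates $(x,y)$, its distance from $\pi^{(0)}$ is therefore

$$t_k=\sqrt{x^2/8+y^2/2}\le|x|+|y|.$$

Whenever $t_k\le\tau$, we have $|x|\le\sqrt8/12<1/4$, and (5.1) gives

$$\Phi(\pi^{(k)})-\Phi(\pi^{(0)})\ge\lambda t_k/4.\tag{5.2}$$

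We prove $t_k\le\tau$ by induction, starting from $t_0=0$. If $t_k\le\tau/2$, then $t_{k+1}\le t_k+\eta L\le\tau$. If $\tau/2<t_k\le\tau$, then (4.3) with $u=\pi^{(0)}$, together with (5.2) and $\ell t_k\le\lambda/4$, gives

$$t_{k+1}^2\le t_k^2-2\eta\Big(\frac{\lambda t_k}4-\frac{\ell t_k^2}2-\sigma\Big)\le t_k^2-2\eta\Big(\frac{\lambda\tau}{16}-\sigma\Big)\le t_k^2.$$

Thus (5.2) holds for all $k$, and $\Phi(\pi^{(k)})\ge\Phi(\pi^{(0)})\ge\Phi^\star+\lambda$. The stepsize, the tolerance and the claimed bound in (4.1) all tend to zero as $K$ grows, which proves the last assertion. ∎

**Remark 5.2 (The invalid step).** The proof of [7, Lemma 4.4] infers from a small element of $\mathcal G(\pi)$ that some worst-case kernel has a small gradient. However, a convex combination of long vectors can be short. In our example every $\xi$ is worst-case at the origin, and $\nabla F_\xi(0,0)=(8\xi-1,\ 2\xi^2-8\xi)$ never vanishes. Yet the gradients at $\xi=0,1,-1$, weighted by $1/2$, $5/16$ and $3/16$, sum to zero.

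Theorem 5.1 shows that a general bound for Algorithm 2 must contain a term that does not decay with $K$. We do not claim that the square-root dependence on $\Gamma$ in Theorem 4.4 is optimal.

## Appendix A. Auxiliary Lemmas

The following lemmas extend the range of applications of Theorem 4.4. They are not used in its proof.

**Lemma A.1 (Convexification).** *If $\mathcal P$ is compact and $s$-rectangular, then so is its convex hull. The hull induces the same function $\Phi$ and satisfies Assumption 2 whenever $\mathcal P$ does.*

*Proof.* The convex hull of a finite product of compact sets is the product of their compact convex hulls. Fix $\pi$, and let $v$ be the fixed point of the contraction $v\mapsto(\max_{P\in\mathcal P}(T_\pi^Pv)(s))_s$. By rectangularity, one kernel $\bar P\in\mathcal P$ attains all of these maxima, so $v=V_\pi^{\bar P}$. Every $P'$ in the hull satisfies $T_\pi^{P'}v\le v$, and (2.1) gives $V_\pi^{P'}(\rho)\le V_\pi^{\bar P}(\rho)$. Hence $\Phi$ is unchanged.

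Finally, $P'\ge tP$ for some $P\in\mathcal P$ and $t>0$. Every state reachable under $(\pi,P)$ is thus reachable under $(\pi,P')$. ∎

**Lemma A.2 (Dominant worst-case kernels).** *Let Assumption 2 hold. Suppose that every policy $u$ has a worst-case kernel $\bar P$ such that*

$$Q_u^P(s,a)-V_u^P(s)\le Q_u^{\bar P}(s,a)-V_u^{\bar P}(s)$$

*for all $s$, $a$ and all worst-case kernels $P$ for $u$. Then $\Gamma=0$.*

The hypothesis is adapted from [6] and covers both conditions given there. It is trivial if worst-case kernels are unique. It also holds if $\rho$ has full support and $Q_u^P\le Q_u^{\bar P}$ for all worst-case $P$. In that case the vectors $V_u^P\le V_u^{\bar P}$ have the same $\rho$-average and must coincide.

*Proof.* Let $u$ minimize $\Phi$ over $U=\Pi_\theta(\pi)$, take $\bar P$ as in the hypothesis, and write $r_w^P=T_w^PV_u^P-V_u^P$. Since $U$ is a product, some $w\in U$ minimizes all components of $r_w^{\bar P}$ simultaneously. In particular, $r_w^{\bar P}\le r_u^{\bar P}=0$.

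For $t\in(0,1]$, let $P_t$ be worst-case for $u_t=(1-t)u+tw\in U$. By (2.1),

$$0\le\Phi(u_t)-\Phi(u)\le V_{u_t}^{P_t}(\rho)-V_u^{P_t}(\rho)=\frac{t}{1-\gamma}\langle d_{u_t}^{P_t},r_w^{P_t}\rangle.$$

Divide by $t$, and let $t\downarrow0$ along a sequence on which $P_t$ converges to some $P_0$. By continuity, $P_0$ is worst-case for $u$, and so

$$0\le\langle d_u^{P_0},r_w^{P_0}\rangle\le\langle d_u^{P_0},r_w^{\bar P}\rangle.$$

As $d_u^{P_0}>0$, this forces $r_w^{\bar P}=0$. Hence $r_{w'}^{\bar P}\ge0$ for every $w'\in U$, and (2.1) gives $V_{w'}^{\bar P}(\rho)\ge V_u^{\bar P}(\rho)=\Phi(u)$. The max-min over $U$ is therefore at least the min-max. ∎
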